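\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,cite}
\usepackage[hidelinks]{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\proofpart}[1]{\par\smallskip\noindent\emph{#1.}\quad}

\title{Kempe equivalence of 5-colorings on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two colorings of a graph are Kempe equivalent if one can be reached from the other by repeatedly exchanging the colors on a two-colored component. Meyniel proved in 1978 that all $5$-colorings of a planar graph are Kempe equivalent. We determine the closed surfaces to which this theorem extends: it holds on the sphere and the projective plane, and fails on all others. On the torus it fails even for graphs of chromatic number four. This disproves two conjectures of Cranston and Mahmoud~\cite{CM}.
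\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020)}: 05C15, 05C10.

\noindent\textbf{Keywords}: Kempe equivalence; graphs on surfaces; projective plane; torus.

\section{Introduction}\label{sec:intro}

Graphs in this paper are finite and have no loops or parallel edges. Parallel edges created by identifying vertices are merged. The degree, neighborhood and closed neighborhood of a vertex $v$ are denoted by $d(v)$, $N(v)$ and $N[v]$. A \emph{surface} is a compact connected $2$-manifold without boundary. A graph is \emph{projective-planar} or \emph{toroidal} if it can be embedded in the projective plane or the torus, respectively.

A \emph{$k$-coloring} gives each vertex a color from $\{1,\ldots,k\}$ so that the ends of every edge get different colors. It need not use all $k$ colors. A \emph{Kempe chain} is a component of the subgraph induced by two color classes, and a \emph{Kempe change} exchanges the two colors on one chain. Two $k$-colorings are \emph{(Kempe) equivalent} if they are joined by a sequence of such changes, and the resulting equivalence classes are the \emph{Kempe classes}. Colorings that differ by a permutation of the colors are always equivalent. The statement that all $k$-colorings of a graph are equivalent is regarded as true when there are none.

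We begin with the plane. Meyniel~\cite{Meyniel} proved that all $5$-colorings of a planar graph are equivalent, and Las Vergnas and Meyniel~\cite{LVM} extended this to graphs with no $K_5$ minor. With four colors a planar graph may have many Kempe classes, but a $3$-colorable one has only one. This is due to Fisk~\cite{Fisk} for triangulations and to Mohar~\cite{Mohar} in general. Mohar deduced that all $k$-colorings of a planar graph are equivalent as soon as $k$ exceeds its chromatic number.

On the projective plane, earlier work concerns $4$-colorings and $3$-edge-colorings; see Matsumoto~\cite{Matsumoto} and Ozeki~\cite{Ozeki}. The torus is of interest in statistical mechanics, where Kempe equivalence is the ergodicity of the zero-temperature Wang--Swendsen--Koteck\'y algorithm with periodic boundary conditions. Mohar and Salas~\cite{MS} showed that triangulated toroidal grids can have inequivalent $4$-colorings. Bonamy, Bousquet, Feghali and Johnson~\cite{BBFJ} proved that their $6$-colorings are all equivalent, and asked about five colors. Salas and Sokal~\cite{SS} proved the equivalence of all $5$-colorings for a family of Eulerian triangulations of the torus.

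Cranston and Mahmoud~\cite{CM} proved that all $5$-colorings of a $6$-regular toroidal graph are equivalent if every noncontractible cycle has length at least seven. They conjectured the same conclusion for every $4$-chromatic toroidal graph and, more strongly, for every toroidal graph~\cite[Section~4]{CM}. We disprove both conjectures, and we find all surfaces on which Meyniel's theorem is true.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a surface. If $\Sigma$ is the sphere or the projective plane, then all $5$-colorings of every graph embeddable in $\Sigma$ are Kempe equivalent. Otherwise some graph embeddable in $\Sigma$ has two $5$-colorings that are not Kempe equivalent.
\end{theorem}

\begin{theorem}\label{thm:torus}
There is a toroidal graph with ten vertices and chromatic number four that has two $5$-colorings that are not Kempe equivalent.
\end{theorem}

Five is the largest number of colors for which such an example exists on the torus or the Klein bottle. Indeed, a smallest example with $k\ge6$ colors is connected and has minimum degree at least $k$ by Lemma~\ref{lem:lowdegree} below. Euler's formula then forces $k=6$ and makes the graph $6$-regular, contrary to Theorem~\ref{thm:regular}. We do not address the two other conjectures of~\cite{CM}, which concern triangulated grids and embeddings with no short noncontractible cycles.

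Most of the paper is devoted to the projective plane. We use the classical reduction that identifies two neighbors of a vertex of small degree; compare~\cite{Meyniel,Mohar,BBFJ,CM}. It gives sets of mutually equivalent colorings. We connect sets arising at two nonadjacent vertices by finding a common member, as Chakraborty, Feghali and Mahmoud~\cite{CFM} and Wang~\cite{Wang} do for list colorings. In the projective plane a common member may fail to exist, because two identifications may create a $K_6$. We control these obstructions well enough to find a vertex of degree five at which every Kempe class contains at least three of five specified nonempty sets. There can then be only one class.

Section~\ref{sec:tools} states the known results that we use. Section~\ref{sec:examples} gives the examples on the torus and the Klein bottle. In Sections~\ref{sec:reduction}--\ref{sec:chords} we study a smallest projective-planar counterexample, and in Section~\ref{sec:proof} we complete the proof of Theorem~\ref{thm:main}.

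\section{Coloring tools and notation}\label{sec:tools}

The first three results concern Kempe equivalence.

\begin{lemma}[{\cite{LVM}; see also \cite{Mohar}}]\label{lem:lowdegree}
If $d(v)<k$ and all $k$-colorings of $G-v$ are equivalent, then all $k$-colorings of $G$ are equivalent.
\end{lemma}

\begin{theorem}[{\cite{BBFJ}}]\label{thm:regular}
For $k\ge4$, all $k$-colorings of a connected $k$-regular graph are equivalent.
\end{theorem}

Given a list $L(v)$ of colors at each vertex $v$, an \emph{$L$-coloring} is a coloring in which every vertex takes a color from its list. We need the next theorem only for the wheel with five spokes.

\begin{theorem}[{\cite{Wang}}]\label{thm:wang}
Let $H$ be a $3$-connected graph other than a complete graph or the triangular prism, and suppose that $|L(v)|\ge d(v)$ for every vertex $v$. Then any two $L$-colorings of $H$ are joined by a sequence of Kempe changes in which every coloring is an $L$-coloring.
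\end{theorem}

The following two theorems supply colorings.

\begin{theorem}[{\cite{Thomassen}}]\label{thm:thomassen}
Let $H$ be a plane graph with a nonempty list at every vertex. Suppose that all vertices of the outer face, with at most one exception, have lists of size at least three, and that all vertices not on the outer face have lists of size at least five. Then $H$ has a coloring from these lists.
\end{theorem}

\begin{theorem}[{\cite{AH}}]\label{thm:AH}
A projective-planar graph with no $K_6$ subgraph has a $5$-coloring.
\end{theorem}

We pass to a triangulation by a theorem of Davies and Pfender.

\begin{theorem}[{\cite{DP}}]\label{thm:DP}
An edge-maximal projective-planar graph is complete or triangulates the projective plane.
\end{theorem}

We use some standard facts about the projective plane~\cite{MT}. A contractible cycle bounds exactly one closed disk, and its other side is a M\"obius band. Any two noncontractible cycles meet. Every embedding of $K_6$ is a triangulation. Deleting a vertex from it leaves an embedding of $K_5$ with five triangular faces and one face bounded by a $5$-cycle; we call this embedding \emph{standard}.

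\begin{lemma}\label{lem:cliques}
If a projective-planar graph contains a copy $M$ of $K_6$ and a copy $J$ of $K_5$, then $J\subseteq M$.
\end{lemma}

\begin{proof}
A vertex of $J$ outside $M$ would lie in a triangular face of $M$. Then all vertices and edges of $J$ would lie in the closure of that face, although $K_5$ is not planar.
\end{proof}

\section{The torus and the Klein bottle}\label{sec:examples}

Call a $5$-coloring \emph{frozen} if it uses all five colors and every two color classes induce a connected subgraph. A Kempe change applied to a frozen coloring only renames two colors. Hence all colorings in its Kempe class induce the same partition of the vertices.

The first example is a minor of the categorical product $K_3\times K_4$. Products of complete graphs were used by Mohar~\cite{Mohar} to obtain inequivalent colorings, and the embedding below is the $3\times4$ chessboard complex~\cite{BLVZ}.

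\begin{proof}[Proof of Theorem~\ref{thm:torus}]
The vertices of $K_3\times K_4$ are the pairs $(i,j)$ with $1\le i\le3$ and $1\le j\le4$. Two pairs are adjacent when they differ in both coordinates. To embed this graph, take the triangular lattice on $\mathbb Z^2$ with edge vectors $\pm(1,0),\pm(0,1),\pm(1,1)$, and the surjective homomorphism
\[
 \theta:\mathbb Z^2\to\mathbb Z_3\times\mathbb Z_2^2,\qquad
 \theta(x,y)=\bigl(x+y\bmod3,\ (x,y)\bmod2\bigr).
\]
It maps the six edge vectors bijectively to the six elements with both components nonzero. The quotient of the lattice by $\ker\theta$ is therefore an embedding of $K_3\times K_4$ in the torus $\mathbb R^2/\ker\theta$.

Contract the triangle $(1,1),(2,2),(3,3)$ to a vertex $z$. The result is a toroidal graph $G_{10}$ on ten vertices. The vertex $z$ is adjacent to all others, since $(i,j)$ is adjacent to $(k,k)$ for $k\in\{1,2,3\}\setminus\{i,j\}$. Giving $(i,j)$ color $i$ and $z$ color $4$ defines a $4$-coloring $\psi$. The vertices $z,(1,2),(2,3),(3,1)$ form a clique, so $G_{10}$ has chromatic number four.

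Now let $\varphi$ give $(i,j)$ color $j$ and $z$ color $5$. Let $\{j,k,\ell\}=\{1,2,3\}$. The vertices colored $j$ or $k$ induce the path
\[
 (\ell,j),\ (j,k),\ (k,j),\ (\ell,k),
\]
and those colored $j$ or $4$ induce the path
\[
 (\ell,4),\ (k,j),\ (j,4),\ (\ell,j),\ (k,4).
\]
Color $5$ together with any other color induces a star. Thus $\varphi$ is frozen, and it is not equivalent to $\psi$.
\end{proof}

Arbitrarily large $4$-chromatic examples are obtained by repeatedly inserting a vertex of degree three in a face. Both colorings extend. They remain inequivalent, because a Kempe change restricts to a sequence of Kempe changes on any subgraph.

The second example comes from the two inequivalent $3$-colorings of the triangular prism; see~\cite{FJP}.

\begin{proposition}\label{prop:klein}
Some graph on eight vertices embeds in the Klein bottle and has two inequivalent $5$-colorings.
\end{proposition}

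\begin{proof}
Take complete graphs on $\{g,h,a_1,a_2,a_3\}$ and $\{g,h,b_1,b_2,b_3\}$, and add the three edges $a_ib_i$. Color $g,h$ with $4,5$ and $a_i$ with $i$. Then either give every $b_i$ color $i+1$ or give every $b_i$ color $i-1$, modulo three. In both colorings any two of the colors $1,2,3$ induce a path on four vertices, and $g,h$ are adjacent to all other vertices. So both colorings are frozen. Their partitions differ.

Using the standard embedding of $K_5$, draw the two complete graphs in M\"obius bands with boundary cycles $gha_1a_2a_3$ and $ghb_1b_2b_3$. Glue the bands along the edge $gh$. Attach a disk along the remaining boundary $ha_1a_2a_3gb_3b_2b_1$, and draw the edges $a_ib_i$ in it without crossings. The surface obtained is nonorientable and has Euler characteristic zero, so it is the Klein bottle.
\end{proof}

\section{A reduction at a vertex of degree five}\label{sec:reduction}

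In Sections~\ref{sec:reduction}--\ref{sec:chords} we suppose that some projective-planar graph has two inequivalent $5$-colorings, and we let $G$ be such a graph with as few vertices as possible. By Lemma~\ref{lem:lowdegree}, its minimum degree is at least five. Since $G\ne K_6$, it has at least seven vertices. As $K_7$ is not projective-planar, Theorem~\ref{thm:DP} gives a triangulation $T$ of the projective plane that contains $G$ as a spanning subgraph.

Unless another graph is named, \emph{adjacency, degrees and faces refer to $T$, while colorings and classes are $5$-colorings and Kempe classes of $G$}. In particular, the ends of an edge of $T$ outside $G$ may have the same color.

A \emph{$5$-vertex} is a vertex of degree five. All edges at a $5$-vertex belong to $G$. Euler's formula gives
\begin{equation}\label{eq:euler}
 \sum_{w\in V(T)}(6-d(w))=6,
\end{equation}
so there are at least six $5$-vertices.

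The \emph{link} of a vertex is the cycle formed by its neighbors in their cyclic order. A \emph{diagonal} at a $5$-vertex $v$ is a pair of nonconsecutive vertices of its link. There are five diagonals, and each neighbor of $v$ lies in two of them. A diagonal that is an edge of $T$ is a \emph{chord} of $v$, and $v$ is \emph{chordless} if it has none. A class \emph{realizes} a pair of vertices if some coloring in the class gives them the same color.

\begin{lemma}\label{lem:pair}
Let $v$ be a $5$-vertex. Every coloring gives two neighbors of $v$ the same color, and every pair of neighbors of $v$ is realized by at most one class. In particular, some class realizes at most two diagonals at $v$.
\end{lemma}

\begin{proof}
The five neighbors of $v$ use at most four colors. Suppose that a pair $\{x,y\}\subseteq N(v)$ is realized, so that $xy\notin E(G)$, and obtain $G'$ from $G$ by identifying $x$ and $y$. The graph $G'-v$ is a minor of $G$ with fewer vertices, so all its $5$-colorings are equivalent. Since $v$ has degree four in $G'$, the same holds for $G'$ by Lemma~\ref{lem:lowdegree}. A Kempe chain of $G'$ corresponds to a union of Kempe chains of $G$. Hence all colorings of $G$ that give $x$ and $y$ the same color are equivalent. The last assertion follows because there are at least two classes and only five diagonals.
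\end{proof}

\begin{lemma}\label{lem:wheel}
If $v$ is a chordless $5$-vertex, then $N[v]$ contains at most five $5$-vertices.
\end{lemma}

\begin{proof}
Otherwise $N[v]$ induces a wheel $H$ in $G$, with rim $w_1\cdots w_5$, and each $w_i$ has two neighbors outside $H$. Fix a coloring $\varphi$. For $w\in V(H)$, let $L(w)$ consist of the colors that $\varphi$ does not use on neighbors of $w$ outside $H$. Then $|L(w_i)|\ge3$ and $|L(v)|=5$. In a Kempe change between two $L$-colorings of $H$, every vertex of the chain has both colors in its list, so the chain is also a chain of $G$. By Theorem~\ref{thm:wang}, every coloring that agrees with $\varphi$ outside $H$ is equivalent to $\varphi$.

There are only five colors, so $L(w_1)$ and $L(w_3)$ intersect. Give $w_1$ and $w_3$ a common color, and then color $w_2,w_4,w_5,v$ greedily. This shows that the class of $\varphi$ realizes $\{w_1,w_3\}$. By symmetry every class realizes every diagonal at $v$, contrary to Lemma~\ref{lem:pair}.
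\end{proof}

Let $v$ be a chordless $5$-vertex, let $v'\notin N[v]$ be a $5$-vertex, and let $q\subseteq N(v')$ be a pair. We say that a diagonal $r$ at $v$ is \emph{blocked} by $q$ if
\[
 r=\{f,g\}\quad\text{and}\quad q=\{f,g'\}\quad\text{with}\quad gg'\in E(T).
\]
If $r$ is not blocked, define $T_{q,r}$ as follows. Delete $v$ and $v'$ from $T$, and delete the edge joining the vertices of $q$ if there is one. Then identify the vertices of $q$ and identify the vertices of $r$. No loop arises. The identifications can be made by contracting paths through $v'$ and $v$, so $T_{q,r}$ inherits an embedding in the projective plane. We call $r$ \emph{bad} for $q$ if it is blocked, or if it is not blocked and $T_{q,r}$ contains $K_6$.

\begin{lemma}\label{lem:bad}
Let $v$, $v'$ and $q$ be as above.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item At most two diagonals at $v$ are blocked by $q$, and none is blocked if $q\cap N(v)=\varnothing$.
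\item A class that realizes $q$ realizes every diagonal at $v$ that is not bad for $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
A blocked diagonal meets $q$, which proves (i) when $|q\cap N(v)|\le1$. Suppose that $q=\{f,g'\}\subseteq N(v)$ and that $\{f,g\}$ is blocked. Since $v$ is chordless, $g$ is consecutive with $g'$ on the link. Only one of the two vertices consecutive with $g'$ forms a diagonal with $f$. Thus each member of $q$ lies in at most one blocked diagonal.

For (ii), let $r$ be a diagonal that is not bad. By Theorem~\ref{thm:AH}, $T_{q,r}$ has a $5$-coloring. As $q$ is realized, it is not an edge of $G$, so we obtain a $5$-coloring of $G-\{v,v'\}$ that is constant on $q$ and constant on $r$. It extends to $v$ and $v'$, which are nonadjacent and each see at most four colors. By Lemma~\ref{lem:pair}, the extension lies in the unique class that realizes $q$.
\end{proof}

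\section{Short contractible cycles}\label{sec:disks}

\begin{proposition}\label{prop:disk}
A disk bounded by a cycle of $T$ of length at most four has no interior vertex. A disk bounded by a $5$-cycle of $T$ has at most one interior vertex.
\end{proposition}

If a disk bounded by a $5$-cycle has exactly one interior vertex, then that vertex is adjacent to the whole cycle, because its degree is at least five. We use this repeatedly.

Suppose that the proposition fails. Let $D$ be a disk violating it with as few faces as possible, and let $C$ be its boundary. The proposition then holds for all disks properly contained in $D$. In this section an \emph{inner vertex} is a vertex in the interior of $D$.

\subsection{Structure of a minimal disk}

No edge in the interior of $D$ joins two vertices of $C$. Such an edge would divide $D$ into two disks with boundaries of length at most four, one of which would contain an inner vertex. We next show:
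\begin{equation}\label{eq:two}
 \parbox{0.85\linewidth}{Every inner vertex has at most two neighbors on $C$. If it has two, they are consecutive on $C$ and form a face with it.}
\end{equation}
Suppose that an inner vertex $u$ has two nonconsecutive neighbors on $C$. The two corresponding edges divide $D$ into two disks. A part bounded by a $4$-cycle has no interior vertex, and gives $u$ at most one further neighbor. If $|C|=5$, one part is bounded by a $5$-cycle. It contains a second inner vertex, which is adjacent to the whole $5$-cycle, so this part also gives $u$ only one further neighbor. Hence $d(u)\le4$, a contradiction. Finally, a triangle formed by $u$ and an edge of $C$ bounds a face. In particular, if $|C|=3$ and $u$ is adjacent to all of $C$, then $d(u)=3$. This proves~\eqref{eq:two}.

It follows that every $c\in V(C)$ has at least two inner neighbors. With none, the two neighbors of $c$ on $C$ would form a face of $D$ with $c$; with exactly one, that inner vertex would have three neighbors on $C$. So the degree $d_D(c)$ of $c$ in $D$ is at least four. Euler's formula for a triangulated disk reads
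\[
 \sum_{u\text{ inner}}(6-d(u))+\sum_{c\in V(C)}(4-d_D(c))=6.
\]
Hence there are at least six inner $5$-vertices.

By~\eqref{eq:two}, at most five inner vertices have two neighbors on $C$. Choose an inner $5$-vertex $v$ with at most one neighbor on $C$. A chord of $v$ would have an inner end. It would therefore form a triangle with $v$ inside $D$, and this triangle would bound a face, which is impossible for a diagonal. Thus $v$ is chordless. By Lemma~\ref{lem:wheel}, there is an inner $5$-vertex $v'\notin N[v]$.

Let $\varphi$ be any coloring. We show that its class realizes at least three diagonals at $v$. This contradicts Lemma~\ref{lem:pair}.

\subsection{Recoloring with a fixed boundary}

Suppose first that some vertex lies outside $D$, or that $\varphi$ repeats a color on $C$.

Take the part of $G$ drawn in $D$, identify the vertices of $C$ that have equal colors under $\varphi$, and add edges so that the image of $V(C)$ becomes a clique $X$. Call the result $G^*$. It has fewer vertices than $G$. It is also projective-planar. Indeed, the complete graph on $V(C)$ has an embedding in the projective plane in which $C$ bounds a face, as one sees from the standard embedding of $K_5$ by contracting edges of the pentagon. Placing $D$ in this face gives a graph with $G^*$ as a minor. So all $5$-colorings of $G^*$ are equivalent.

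We claim that every coloring $\psi$ of $G$ that differs from $\varphi$ only on inner vertices is equivalent to $\varphi$. Both induce colorings of $G^*$; join them there by Kempe changes. For any two colors, at most one chain in these colors meets the clique $X$. Whenever the sequence changes that chain, change all the other chains in these two colors instead, and exchange the names of the two colors in the rest of the sequence. The new sequence avoids $X$. It ends at a coloring obtained from $\psi$ by permuting the colors that do not appear on $X$, and this permutation can be undone by further changes that avoid $X$. A chain of $G^*$ that avoids $X$ is a chain of $G$. The claim follows.

At least three diagonals at $v$ consist of inner vertices. Let $r$ be one of them. In the subgraph of $G$ induced by the inner vertices, delete $v$ and identify the vertices of $r$. This gives a plane graph in which all vertices with neighbors on $C$ lie on the outer face. Give each vertex the list of colors that $\varphi$ does not use on its neighbors on $C$. By~\eqref{eq:two}, the identified vertex has a nonempty list, and all other lists have size at least three. Vertices not on the outer face have all five colors. Theorem~\ref{thm:thomassen} gives a coloring from these lists, and it extends to $v$, which sees at most four colors. By the claim, the class of $\varphi$ realizes $r$.

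\subsection{A boundary that induces a complete graph}

Suppose now that all vertices lie in $D$ and that $\varphi$ is injective on $C$. The M\"obius band bounded by $C$ is triangulated using only the vertices of $C$, so it has $2|C|$ edges by Euler's formula. Hence $|C|=5$ and $V(C)$ induces $K_5$. Let $q\subseteq N(v')$ be a pair on which $\varphi$ is constant. Then $q\not\subseteq V(C)$. By Lemma~\ref{lem:bad}(ii), it suffices to prove that at most two diagonals at $v$ are bad for $q$.

Let $r$ be bad but not blocked. The vertices of $C$ still give a $K_5$ in $T_{q,r}$. By Lemma~\ref{lem:cliques}, some other vertex $h$ of $T_{q,r}$ is adjacent to all five of them. This vertex arises from one, two or three inner vertices, each with at most two neighbors on $C$. It can gain one more such neighbor from each of the pairs $q,r$ that meets $C$. Consequently one of the following holds.
\begin{enumerate}[label=\textnormal{(\Alph*)}]
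\item The set $q\cup r$ consists of three inner vertices, which together are adjacent to all of $C$.
\item $q=\{f,g\}$ and $r=\{c_1,z\}$.
\item $r=\{f,g\}$ and $q=\{c_1,z\}$.
\end{enumerate}
In (B) and (C), the cycle is labeled $C=c_1c_2c_3c_4c_5$, the vertices $f,g,z$ are distinct and inner, $f$ is adjacent to $c_2,c_3$, and $g$ is adjacent to $c_4,c_5$. In these two cases,
\begin{equation}\label{eq:notboth}
 \text{if $v$ is adjacent to $c_1$, then it is adjacent to neither $f$ nor $g$.}
\end{equation}
For instance, a $4$-cycle $vc_1c_2f$ would bound a disk with no interior vertex. Then $vc_2$ or $fc_1$ would be an edge, contrary to the choice of $v$ or to~\eqref{eq:two}.

\proofpart{Some diagonal is of type \textnormal{(B)}}
By~\eqref{eq:notboth}, $q\cap N(v)=\varnothing$. So no diagonal is blocked or of type (A), and none is of type (C) because $q$ avoids $C$. Every bad diagonal therefore contains the unique neighbor of $v$ on $C$, and there are at most two.

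\proofpart{Some diagonal is of type \textnormal{(C)}}
Since $c_1\in q$, types (A) and (B) do not occur. The vertices $f,g$ are determined by~\eqref{eq:two}, so $\{f,g\}$ is the only bad diagonal that is not blocked. Suppose that two diagonals are blocked. By~\eqref{eq:notboth} we have $c_1\notin N(v)$, so they are $\{z,g_1\}$ and $\{z,g_2\}$, where $g_1,g_2$ are adjacent to $c_1$. As $f,g$ are not adjacent to $c_1$, we may write the link of $v$ as $f,z,g,g_1,g_2$.

The path $c_3fvgc_4$ divides $D$ into two disks. The path $c_1v'z$ is disjoint from it, so $z$ lies on the side of $c_1$, and $g_1,g_2$ lie in the other disk. The only vertices of that disk adjacent to $c_1$ are $c_3$ and $c_4$. Thus $v$ has two neighbors on $C$, a contradiction. So at most two diagonals are bad.

\proofpart{The remaining case}
Now every bad diagonal meets $q$, and we are done unless $q=\{x',y'\}\subseteq N(v)$. By Lemma~\ref{lem:bad}(i) it is enough to exclude (A), so assume that $x',y'$ are inner. The $4$-cycle $vx'v'y'$ bounds a disk with no interior vertex, and $vv'$ is not an edge. Hence $vx'y'$ and $v'x'y'$ are faces.

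Suppose that $x'$ and $y'$ together have at least three neighbors on $C$. Two of these are nonconsecutive, and by~\eqref{eq:two} they are the ends of a path $c_ix'y'c_j$. This path cuts off a disk bounded by a $5$-cycle through three vertices of $C$. One of $v,v'$ lies in its interior and is adjacent to all three, contrary to~\eqref{eq:two}. So $x'$ and $y'$ together have at most two neighbors on $C$, and (A) is impossible.

This completes the proof of Proposition~\ref{prop:disk}.\hfill$\square$

\section{Chords and bad diagonals}\label{sec:chords}

By Proposition~\ref{prop:disk}, every contractible triangle of $T$ bounds a face. Thus $ab$ is a chord of a $5$-vertex $u$ exactly when $uab$ is a noncontractible triangle.

\subsection{A chordless vertex}

\begin{lemma}\label{lem:chordless}
Some $5$-vertex is chordless.
\end{lemma}

\begin{proof}
Suppose that every $5$-vertex has a chord. Let $ab$ be a chord of a $5$-vertex $u$. Then $N[u]\subseteq N[a]\cup N[b]$. Every $5$-vertex lies on a noncontractible triangle, which meets the triangle $uab$. So all $5$-vertices belong to $N[a]\cup N[b]$.

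Let $m$ be the vertex consecutive with both $a$ and $b$ on the link of $u$. The triangle $mab$ differs from $uab$ by two faces, so it is noncontractible too. Hence $u$, $m$ and the third vertices of the two faces on $ab$ are four distinct common neighbors of $a$ and $b$. Put $S=(N(a)\cup N(b))\setminus\{a,b\}$. By~\eqref{eq:euler},
\[
 6\le(6-d(a))+(6-d(b))+|S|=10-|N(a)\cap N(b)|\le6.
\]
Equality holds throughout, which gives:
\begin{equation}\label{eq:chord}
 \parbox{0.85\linewidth}{If $ab$ is a chord of a $5$-vertex, then $a$ and $b$ have exactly four common neighbors, and every vertex of $(N(a)\cup N(b))\setminus\{a,b\}$ is a $5$-vertex.}
\end{equation}
In particular, if a $5$-vertex $w$ has a neighbor of degree at least six, then this neighbor is an end of every chord of $w$.

Since $T$ has at least seven vertices, \eqref{eq:euler} shows that they are not all $5$-vertices. As $T$ is connected, some vertex $a$ of degree at least six is adjacent to a $5$-vertex. Let $ab$ be a chord of that $5$-vertex. By~\eqref{eq:chord}, each $w\in N(a)\setminus\{b\}$ is a $5$-vertex, and so has a chord with end $a$. If $d(b)\ge6$, then~\eqref{eq:chord} forces the other end to be $b$. This would give $a$ and $b$ at least five common neighbors. Therefore all neighbors of $a$ are $5$-vertices.

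Let $w\in N(a)$, and let $aw'$ be a chord of $w$. Then $aw$ is a chord of the $5$-vertex $w'$, so $a$ and $w$ have four common neighbors. That is, $N(w)\subseteq N[a]$. It follows that $a$ is adjacent to all other vertices, that $T-a$ is connected and $4$-regular, and that $G=T$. After permuting colors, we may assume that any two given colorings of $G$ give $a$ color $5$. They are then equivalent by Theorem~\ref{thm:regular} applied to $G-a$, a contradiction.
\end{proof}

\subsection{Three bad diagonals}

\begin{proposition}\label{prop:three}
Let $v$ be a chordless $5$-vertex, let $v'\notin N[v]$ be a $5$-vertex, and let $q\subseteq N(v')$ be a pair. Suppose that at least three diagonals at $v$ are bad for $q$. Then $v'$ has at most one chord, and some $5$-vertex outside $N[v]$ has at least two chords.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bad}(i), some bad diagonal $r=\{x,y\}$ is not blocked. Write $q=\{x',y'\}$, and let $M$ be a copy of $K_6$ in $T_{q,r}$.

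\proofpart{The position of $M$}
If five vertices of $M$ did not arise from identification, they would form a standard embedding of $K_5$ in $T$. Proposition~\ref{prop:disk} would then give $|V(T)|\le6$. Hence $r$ and $q$ are disjoint, and $M$ consists of the two identified vertices $R$ and $Q$ and a set $K=\{k_1,k_2,k_3,k_4\}$ of vertices of $T$.

Label $K$ so that the link of $R$ in $M$ is $Q,k_1,k_3,k_4,k_2$. The triangle $Qk_1k_3$ is not a face of $M$, since otherwise $k_1$ would have degree three in $M$. So the link of $Q$ is $R,k_1,k_4,k_3,k_2$. The embedded complete graph on $K$ therefore has three faces: the triangles $k_1k_2k_3$ and $k_1k_2k_4$, and an open disk $\Omega$ with boundary walk $k_1k_3k_4k_2k_3k_4$. By Proposition~\ref{prop:disk}, the two triangles are faces of $T$, and all vertices outside $K$ lie in $\Omega$. Moreover,
\begin{equation}\label{eq:poles}
 \text{no vertex in $\Omega$ is adjacent to both $k_1$ and $k_2$.}
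\end{equation}
Indeed, the two edges from such a vertex would divide $\Omega$ into two disks bounded by $5$-cycles. Then $\Omega$ would contain at most three vertices, whereas it contains $x,v,y,x',v',y'$.

We may thus assume that the edges $Rk_1,Rk_2,Qk_1,Qk_2$ of $M$ come from $xk_1,yk_2,x'k_1,y'k_2$. The paths $k_1xvyk_2$ and $k_1x'v'y'k_2$ divide $\Omega$ into three parts, whose closures are disks with the following boundary cycles:
\[
 D:\ k_1\,x\,v\,y\,k_2\,k_4\,k_3,\qquad
 O:\ k_1\,x\,v\,y\,k_2\,y'\,v'\,x',\qquad
 D':\ k_1\,x'\,v'\,y'\,k_2\,k_3\,k_4.
\]
This description is unchanged if we exchange $k_1,k_3,x,x'$ with $k_2,k_4,y,y'$, respectively. We call this exchange the \emph{reflection}.

Each of $k_3,k_4$ is joined to $x$ or $y$ by an edge in $D$. By planarity of $D$, there are consecutive vertices $t,s$ on the path $k_1k_3k_4k_2$ such that $x$ is adjacent to all its vertices from $k_1$ to $t$, and $y$ to all from $s$ to $k_2$. These edges divide $D$ into triangular faces and a disk bounded by the $5$-cycle $xvyst$. Hence $D$ has at most one interior vertex. If it exists, call it $a$; then $N(a)=\{x,v,y,s,t\}$. In either case $v$ has at most two edges in the interior of $D$. The same statements hold for $D'$ and $v'$.

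Interior vertices of $O$ are adjacent to neither $k_3$ nor $k_4$. We conclude:
\begin{equation}\label{eq:few}
 \text{a vertex in $\Omega$ other than $x,v,y,x',v',y'$ has at most two neighbors in $K$.}
\end{equation}

\proofpart{Every other bad diagonal is blocked}
Suppose that $r'\ne r$ is bad and not blocked. The set $K$ and the pair $q$ give a $K_5$ in $T_{q,r'}$. By Lemma~\ref{lem:cliques}, some other vertex $h$ of $T_{q,r'}$ is adjacent to all five of its vertices. By~\eqref{eq:poles}, the identification of $r'$ is needed to make $h$ adjacent to both $k_1$ and $k_2$. There are two possibilities.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The diagonal $r'$ avoids $K\cup q$, and $h$ is obtained by identifying its vertices.
\item We have $r'=\{k_i,z\}$ with $i\in\{1,2\}$ and $z\notin K\cup q$. The vertex $h$ lies outside $K\cup q\cup\{v,v'\}$, and in $T$ it is adjacent to $z$ and to all of $K\setminus\{k_i\}$.
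\end{enumerate}
In (a), each member of $r'$ is one of $x,y,a$ or an interior vertex of $O$. The vertex $a$, if it exists, is consecutive with both $x$ and $y$ on the link of $v$. Since $r'\ne\{x,y\}$, one member $z$ of $r'$ is interior to $O$. It has at most one neighbor in $K$, so the other member has three. By~\eqref{eq:few}, that member is $x$ or $y$. In (b), \eqref{eq:few} gives $h\in\{x,y\}$.

By the reflection, assume that this vertex is $y$. Then $y$ is adjacent to $k_2,k_4,k_3$. In (a) the vertex $z$ is adjacent to $k_1$, and in (b) we have $i=1$. The edge $yk_3$ leaves $x$ at most one edge in the interior of $D$, to $k_3$ or to $a$. So $x$ has at least two edges in the interior of $O$. By Proposition~\ref{prop:disk}, the path $k_1xv$ therefore lies on no cycle of length three or four in $O$. This excludes (a), where $k_1xvz$ would be such a cycle. In (b) it shows that the edge $vk_1$ lies in $D$.

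The $4$-cycle $vk_1k_3y$ now bounds a disk with no interior vertex, and $yk_1$ is not an edge. So $vk_3$ is an edge, and the link of $v$ is $x,k_1,k_3,y,z$. This link avoids $q$, so no diagonal is blocked. It also determines $r'$. The reflected situation cannot occur at the same time, since $xk_4$ would cross $yk_3$. Thus only $r$ and $r'$ are bad, a contradiction.

\proofpart{Two blocked diagonals}
It follows that two diagonals are blocked. By the reflection, assume that $v$ is adjacent to $y'$. This edge lies in $O$. If $v$ were also adjacent to $x'$, the $4$-cycle $vx'v'y'$ would leave $v'$ no edge in the interior of $O$, and $d(v')\le4$. So the blocked diagonals are the two diagonals $\{y',g_1\}$ and $\{y',g_2\}$, and both $g_1$ and $g_2$ are adjacent to $x'$.

The edge $vy'$ separates $y$ from $x'$ in $O$, so $y\notin\{g_1,g_2\}$. We may therefore write the link of $v$ as $y',y,g_1,g_2,g_3$. The triangles $vyy'$ and $k_2yy'$ are faces in $O$, and the face $vyg_1$ lies in $D$. If $a$ existed, it would be $g_1$; but $a$ is not adjacent to $x'$. So $D$ has no interior vertex. As $y$ is adjacent to neither $x$ nor $k_1$ and has degree at least five, we obtain
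\[
 N(y)=\{v,y',k_2,k_4,k_3\},\qquad g_1=k_3,\qquad g_2\in\{k_1,x\}.
\]

Since $v$ is chordless, $y'$ is not adjacent to $k_3$. The edge $x'k_3$ lies in $D'$ and separates $y'$ from $k_4$, so the edge $Qk_4$ of $M$ comes from $x'k_4$. The five triangles
\[
 k_4k_1k_2,\quad k_4k_2y,\quad k_4yk_3,\quad k_4k_3x',\quad k_4x'k_1
\]
are contractible and hence are faces. Thus $k_4$ is a $5$-vertex with link $k_1,k_2,y,k_3,x'$. It lies outside $N[v]$ and has the two chords $k_1k_3$ and $k_2k_3$.

\proofpart{The chords of $v'$}
A cycle that avoids $k_3$, $k_4$ and the edge $k_1k_2$ lies in the simply connected set $\Omega\cup\{k_1,k_2\}$. The vertex $v'$ is not adjacent to $k_4$, and by~\eqref{eq:poles} it is not adjacent to both $k_1$ and $k_2$. So every noncontractible triangle through $v'$ has the form $v'k_3w$. All edges at $v'$ lie in the disk $O\cup D'$, so the edge $k_3w$ does not. Hence $w\in\{k_1,x,v,y\}$. Since $v'$ is adjacent to neither $v$ nor $y$, we have $w\in\{k_1,x\}$.

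If $g_2=k_1$, the edge $vk_1$ separates $x$ from $k_3$ in $D$, and $w=k_1$. If $g_2=x$, the edge $xx'$ separates $v'$ from $k_1$ in $O$, the edge $x'k_3$ separates them in $D'$, and $w=x$. In both cases $v'$ has at most one chord.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that some projective-planar graph has two inequivalent $5$-colorings, and take $G$ and $T$ as in Section~\ref{sec:reduction}. By Lemma~\ref{lem:chordless}, there is a chordless $5$-vertex $v$. By~\eqref{eq:euler} and Lemma~\ref{lem:wheel}, some $5$-vertex lies outside $N[v]$. Among these, choose $v'$ with as many chords as possible. Proposition~\ref{prop:three} then shows that, for every pair $q\subseteq N(v')$, at most two diagonals at $v$ are bad for $q$.

Every class realizes some pair $q\subseteq N(v')$. By Lemma~\ref{lem:bad}(ii), every class therefore realizes at least three diagonals at $v$. This contradicts Lemma~\ref{lem:pair}. So the assertion holds for the projective plane. It holds for the sphere as well, since planar graphs are projective-planar.

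Every other surface is the connected sum of some surface with the torus or the Klein bottle. A graph embedded in one summand also embeds in the sum, which can be formed inside a face. The required graph is thus given by Theorem~\ref{thm:torus} or Proposition~\ref{prop:klein}.
\end{proof}

\end{document}
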